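\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}^1}
\newcommand{\BV}{\mathcal{BV}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\essvar}{\operatorname{ess\,Var}}

\begin{document}

\title[A short proof of the superposition principle for BV-curves]
{A short proof of the superposition principle for BV-curves in 1-Wasserstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abedi, Li and Schultz (Calc Var Partial Differ Equ 63:16, 2024) showed that a
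c\`adl\`ag curve of bounded variation in the $1$-Wasserstein space over a complete
separable metric space is the curve of marginals of a random BV-curve with the same
variation measure on average. We give a short proof of this theorem, including the
formula for the metric derivative. We couple the marginals at the dyadic times, where
tightness is automatic, and take right limits along each path. The only estimate
carried through the construction is a bound on the mean total variation. All local
identities follow from it by additivity.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a complete separable metric space and $I=[0,1]$. A \emph{lift} of a
curve $(\mu_t)_{t\in I}$ of probability measures on $X$ is a probability measure $\pi$
on curves $\gamma\colon I\to X$ under which $\gamma_t$ has law $\mu_t$ for every $t$.
For $p>1$, Lisini \cite[Theorem 5]{Lis07} showed that curves of finite $p$-energy in
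the $p$-Wasserstein space have lifts on absolutely continuous curves with
$|\dot\mu_t|^p=\int|\dot\gamma_t|^p\d\pi$ for almost every $t$. For $p=1$ the paths
must be allowed to jump, as the curve $(1-t)\delta_0+t\delta_1$ shows. The appropriate
statement was found by Abedi, Li and Schultz \cite[Theorem 3.3]{ALS24}. In it,
continuous paths are replaced by c\`adl\`ag ones, and the speed by the variation
measure.

The proof in \cite{ALS24} follows Lisini's scheme and passes to the limit in measures
on $L^1(I:X)$. This calls for a compactness criterion in $L^1(I:X)$, a description of
the variation by difference quotients, and a Borel selection of c\`adl\`ag
representatives. The marginals are first identified at almost every time, and the time
$t=1$ needs a construction of its own. The extension to measures without first moment
in \cite{ALS26} takes this theorem as its input. On $\R^n$, Almi, Rossi and Savar\'e
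\cite{ARS25} reach lifts on BV-curves by another route, through a continuity equation
with singular flux.

\vspace{5pt}
\noindent\textbf{Main result.}
In Theorem~\ref{thm:main} we reprove \cite[Theorem 3.3]{ALS24} in full: every
c\`adl\`ag BV-curve $(\mu_t)$ in $(P_1(X),W_1)$ has a lift $\pi$ on c\`adl\`ag
BV-curves such that
\[
  |D\mu|=\int|D\gamma|\d\pi(\gamma),\qquad
  |\dot\mu_t|=\lim_{h\to0}\int\frac{d(\gamma_t,\gamma_{t+h})}{|h|}\d\pi(\gamma)
  \quad\text{for a.e. }t.
\]
The proof uses none of the tools listed above and no result of \cite{ALS24}. It rests
on three observations, in which $Q$ denotes the set of dyadic times.
\begin{enumerate}[label=(\arabic*)]
\item Measures on $X^Q$ with prescribed marginals form a tight family. Hence there is
a coupling of $(\mu_q)_{q\in Q}$ whose mean variation is at most that of $(\mu_t)$.
\item Taking right limits turns this coupling into a lift and does not increase the
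variation.
\item On every interval, the mean variation of a lift is at least the variation of
$(\mu_t)$. Since variation is additive, equality on $I$ forces equality on every
subinterval.
\end{enumerate}

The ingredients are not new. Gluing optimal couplings along dyadic partitions is the
starting point of \cite{Lis07} and \cite{ALS24}. The closest precedent for (1) is the
proof of the superposition principle for $p=2$ by Ambrosio, Erbar and Savar\'e
\cite[Proposition 5.5]{AES16}, who also take the limit on $X^Q$ and then extend the
paths by continuity. Compactness on a countable product followed by right limits is
how Beiglb\"ock, Huesmann and Stebegg \cite[Section 2]{BHS16}, building on Kellerer
\cite{Kel72}, construct c\`adl\`ag martingales with given marginals. Our contribution
is to note that for $p=1$ this scheme, together with (3), gives the whole theorem.

\vspace{5pt}
\noindent\textbf{A motivating example.}
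The following example, which is not needed later, shows why we do not take the limit
directly in the Skorokhod space.

\begin{example}
On $\R$, let $\mu_t\coloneqq\frac{1-t}2\delta_0+\frac12\delta_1+\frac t2\delta_2$, so
that $W_1(\mu_s,\mu_t)=|t-s|$. In a time step of length $h=2^{-n}$, it is optimal to
move mass $h/2$ from $0$ to $1$ and mass $h/2$ from $1$ to $2$. Glue these couplings
so that, from the second step on, the mass leaving $1$ is the mass that has just
arrived there. With probability $(1-h)/2$, the resulting step curve has two unit jumps
a time $h$ apart. The laws of these curves are therefore not tight for the Skorokhod
topology. Their finite-dimensional distributions converge nonetheless. In the limit,
half of the mass rests at $1$ and the other half jumps from $0$ to $2$ at a uniformly
distributed time. This is a lift of mean variation $1$, as desired.
\end{example}

\noindent\textbf{Organisation of the paper.}
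Section~\ref{sec:prelim} fixes the definitions, proves two elementary lemmas about a
single curve, and states the textbook results that we use. Section~\ref{sec:main}
contains the theorem, its proof and two remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Summary of notation}
We write $P(X)$ for the Borel probability measures on $X$ and $P_1(X)$ for those with
finite first moment. The distance $W_1(\mu,\nu)$ is the infimum of
$\int d(x,y)\d\sigma$ over all couplings $\sigma$ of $\mu$ and $\nu$. For a metric
space $(Y,d)$, which will be $X$ or $(P_1(X),W_1)$, the set of c\`adl\`ag
(right-continuous with left limits) curves $I\to Y$ is $D(I:Y)$, and
$e_t(u)\coloneqq u_t$. The metric derivative is
$|\dot u_t|\coloneqq\lim_{h\to0}d(u_t,u_{t+h})/|h|$ when this limit exists, and $\Leb$
is the Lebesgue measure. For $h<0$, we read $[t,t+h]$ as $[t+h,t]$. Finally,
\[
  Q_n\coloneqq\{i2^{-n}:0\le i\le2^n\},\qquad Q\coloneqq\bigcup_nQ_n .
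\]
Note that $1\in Q$.

\subsection{BV-curves in metric spaces}
For $J\subset I$ and $u\colon J\to Y$, set
\[
  \var(u;J)\coloneqq\sup\Big\{\sum_{i=1}^kd(u_{t_{i-1}},u_{t_i}):
  t_0<\dots<t_k\text{ in }J\Big\},\qquad
  v_u(t)\coloneqq\var(u;J\cap[0,t]).
\]
The function $v_u$ is non-decreasing on $I$. By the triangle inequality, the variation
is additive when $J$ is split at one of its points. So, if it is finite,
\begin{equation}\label{eq:add}
  d(u_s,u_t)\le\var(u;J\cap[s,t])=v_u(t)-v_u(s)\qquad\text{for }s\le t\text{ in }J.
\end{equation}

\begin{definition}[BV-curves and variation measure]\label{def:BV}
We let $\BV(I:Y)$ be the set of $u\in D(I:Y)$ with $\var(u;I)<\infty$. For such $u$,
the variation measure $|Du|$ is the Borel measure on $I$ determined by
\begin{equation}\label{eq:Du}
  |Du|([0,t))=v_u(t^-)\quad(0<t\le1),\qquad|Du|(\{1\})=0.
\end{equation}
\end{definition}

These are the notions of \cite{ALS24}. There they are phrased through the essential
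variation $\essvar(u;J)$, the infimum of $\var(w;J)$ over all $w$ equal to $u$ a.e.\
on $J$, and $|Du|$ is the Lebesgue--Stieltjes measure of $t\mapsto\essvar(u;(0,t))$.
To see that they agree, let $u$ be c\`adl\`ag and $w=u$ a.e.\ on $(0,t)$. Each point
of $[0,t)$ is a limit from the right of points where $w=u$, so
$\var(u;[0,t))\le\var(w;(0,t))$. Hence $\essvar(u;(0,t))=\var(u;[0,t))=v_u(t^-)$.
Moreover, $\var(u;I)=v_u(1^-)+d(u_{1^-},u_1)$, so the two variations are finite
together.

From \eqref{eq:add} and \eqref{eq:Du} we get
\begin{equation}\label{eq:dist}
  d(u_a,u_b)\le v_u(b^+)-v_u(a^-)=|Du|([a,b])\qquad\text{for }0<a\le b<1.
\end{equation}

\begin{lemma}[Right limits]\label{lem:right}
Let $x\colon Q\to X$ have finite variation. Then
\[
  (Rx)_t\coloneqq\lim_{q\in Q,\ q>t,\ q\to t}x_q\quad(0\le t<1),\qquad
  (Rx)_1\coloneqq x_1
\]
defines a curve $Rx\in\BV(I:X)$ with $\var(Rx;I)\le\var(x;Q)$.
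\end{lemma}

\begin{proof}
The bounded monotone function $v_x$ has right limits. By \eqref{eq:add} and the
completeness of $X$, so does $x$. Put $w(t)\coloneqq v_x(t^+)$ for $t<1$ and
$w(1)\coloneqq v_x(1)$. Passing to the limit in \eqref{eq:add} gives
\[
  d\big((Rx)_s,(Rx)_t\big)\le w(t)-w(s)\qquad\text{for }0\le s\le t\le1.
\]
The function $w$ is non-decreasing and right-continuous, with values in
$[0,\var(x;Q)]$. The last inequality therefore yields the right-continuity of $Rx$,
the Cauchy criterion for its left limits, and the bound on its variation.
\end{proof}

We use Lebesgue's theorem in the following form. A non-decreasing function
$g\colon[a,b]\to\R$ is differentiable a.e., and $g'$ is the density of the absolutely
continuous part of its Lebesgue--Stieltjes measure; in particular
$\int_a^bg'\d t\le g(b)-g(a)$. The next lemma is well known, see
\cite[Theorem 2.2]{Amb90}. We include a proof, adapted from the classical one for real
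functions, and need it only for the claims about the metric derivative.

\begin{lemma}[Metric derivative]\label{lem:der}
Let $u\in\BV(I:Y)$. The absolutely continuous part of $|Du|$ is $v_u'\Leb$, and for
a.e.\ $t\in I$
\[
  |\dot u_t|=v_u'(t)=\lim_{h\to0}\frac{|Du|([t,t+h])}{|h|}.
\]
If $u$ is absolutely continuous, then $|Du|=|\dot u|\Leb$.
\end{lemma}

\begin{proof}
Write $v=v_u$. The first claim is Lebesgue's theorem. By the equality in
\eqref{eq:dist}, the last limit equals $v'(t)$ wherever $v$ is differentiable. Given
$\varepsilon>0$, choose $0=t_0<\dots<t_k=1$ with
$\sum_id(u_{t_i},u_{t_{i+1}})>v(1)-\varepsilon$, and set
$g_i(t)\coloneqq v(t)-d(u_{t_i},u_t)$. For $t_i\le s\le t\le t_{i+1}$, \eqref{eq:add}
and the triangle inequality give
\[
  0\le v(t)-v(s)-d(u_s,u_t)\le g_i(t)-g_i(s).
\]
Thus $g_i$ is non-decreasing on $[t_i,t_{i+1}]$, and a.e.\ on this interval
\[
  0\le\delta(t)\coloneqq\limsup_{h\to0}
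  \frac{|v(t+h)-v(t)|-d(u_t,u_{t+h})}{|h|}\le g_i'(t).
\]
Since $\sum_i\int_{t_i}^{t_{i+1}}g_i'\d t\le v(1)-\sum_id(u_{t_i},u_{t_{i+1}})
<\varepsilon$ and $\varepsilon$ is arbitrary, $\delta=0$ a.e. Hence $|\dot u_t|$
exists and equals $v'(t)$ a.e.

Finally, absolute continuity of $u$ means that $d(u_s,u_t)\le\int_s^tf\d r$ for some
$f\in L^1(I)$ and all $s\le t$. Then $v(t)-v(s)\le\int_s^tf\d r$ as well, so $|Du|$
has no singular part.
\end{proof}

\subsection{Standard tools}
We take three further facts from the literature.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:glue} \emph{Gluing of optimal couplings}
\cite[Sections 5.3 and 7.1]{AGS}. For $\nu_0,\dots,\nu_k\in P(X)$ there is
$\sigma\in P(X^{k+1})$ with marginals $\nu_0,\dots,\nu_k$ such that
$\int d(x_{i-1},x_i)\d\sigma=W_1(\nu_{i-1},\nu_i)$ for $1\le i\le k$.
\item\label{F:prok} \emph{Prokhorov's theorem} \cite[Section 5.1]{AGS}. On a Polish
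space, each Borel probability measure is tight, and each tight sequence $(\eta_n)$ of
such measures has a subsequence converging narrowly to some $\eta$. Along it,
$\int f\d\eta\le\liminf\int f\d\eta_n$ for every continuous $f\ge0$.
\item\label{F:borel} \emph{Borel sets of the Skorokhod space.} The Borel
$\sigma$-algebra of the Skorokhod topology on $D(I:X)$ is generated by the maps $e_t$,
$t\in I$. See \cite{Jak86}, and also \cite[Theorem 12.5]{Bil} for $X=\R$ and
\cite[Proposition 3.7.1]{EK} for the half-line.
\end{enumerate}
Nothing else about the Skorokhod topology is needed. By right-continuity, each
$\gamma\in D(I:X)$ satisfies
$\var(\gamma;[s,t])=\sup_n\var(\gamma;(Q_n\cap[s,t])\cup\{s,t\})$. So this is a Borel
function of $\gamma$, and $\BV(I:X)$ is a Borel set.

\section{Main result}\label{sec:main}

\subsection{Lifts of AC- and BV-curves}

\begin{theorem}[Abedi--Li--Schultz]\label{thm:main}
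Let $(X,d)$ be complete and separable, and let $(\mu_t)\in\BV(I:P_1(X))$. There is
$\pi\in P(D(I:X))$ with the following properties:
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item\label{i:bv} $\pi(\BV(I:X))=1$;
\item\label{i:marg} $(e_t)_\#\pi=\mu_t$ for every $t\in I$;
\item\label{i:var} for all $0\le s\le t\le1$ and all Borel sets $A\subset I$,
\begin{align}
  \var(\mu;[s,t])&=\int\var(\gamma;[s,t])\d\pi(\gamma),\label{eq:var}\\
  |D\mu|(A)&=\int|D\gamma|(A)\d\pi(\gamma).\label{eq:meas}
\end{align}
\end{enumerate}
Moreover, the absolutely continuous part of $|D\mu|$ is $|\dot\mu|\Leb$, and for a.e.\
$t\in I$
\begin{equation}\label{eq:speed}
  |\dot\mu_t|=\lim_{h\to0}\int\frac{d(\gamma_t,\gamma_{t+h})}{|h|}\d\pi(\gamma)
  =\lim_{h\to0}\int\frac{|D\gamma|([t,t+h])}{|h|}\d\pi(\gamma).
\end{equation}
If $(\mu_t)$ is absolutely continuous, then $|D\mu|=|\dot\mu|\Leb$.
\end{theorem}

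\begin{proof}
Put $L\coloneqq\var(\mu;I)<\infty$, and give $X^Q$ the product topology, which is
Polish.

\smallskip\noindent
\textbf{Step 1 (A coupling at the dyadic times).}
Apply \ref{F:glue} to the measures $\mu_q$, $q\in Q_n$, in increasing order of $q$,
and take the product of the result with $\bigotimes_{q\in Q\setminus Q_n}\mu_q$. We
obtain $\eta_n\in P(X^Q)$ whose $q$-th marginal is $\mu_q$ for every $q\in Q$, and
\[
  \int\var(x;Q_m)\d\eta_n(x)\le\int\var(x;Q_n)\d\eta_n(x)=\var(\mu;Q_n)\le L
  \qquad\text{for }m\le n.
\]
Given $\varepsilon>0$, choose compact sets $K_q\subset X$ with
$\sum_{q\in Q}\mu_q(X\setminus K_q)<\varepsilon$. The compact set $\prod_qK_q$ has
$\eta_n$-measure at least $1-\varepsilon$ for every $n$. By \ref{F:prok}, a
subsequence of $(\eta_n)$ converges narrowly to some $\eta$, which again has marginals
$\mu_q$. The function $x\mapsto\var(x;Q_m)$ is a finite sum of distances, so it is
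continuous and $\int\var(x;Q_m)\d\eta\le L$. Letting $m\to\infty$, monotone
convergence gives
\begin{equation}\label{eq:eta}
  \int\var(x;Q)\d\eta(x)\le L.
\end{equation}

\smallskip\noindent
\textbf{Step 2 (The lift; proof of \ref{i:bv} and \ref{i:marg}).}
By \eqref{eq:eta}, $\eta$ is concentrated on the Borel set
$\Omega\coloneqq\{x:\var(x;Q)<\infty\}$, on which Lemma~\ref{lem:right} defines the
map $R$. Fix $t\in I$. Choose $q_k\in Q$ strictly decreasing to $t$ if $t<1$, and
$q_k=1$ if $t=1$. Then $(Rx)_t=\lim_kx_{q_k}$ for all $x\in\Omega$. Hence each
$e_t\circ R$ is Borel, and so is $R\colon\Omega\to D(I:X)$ by \ref{F:borel}. Define
\[
  \pi\coloneqq R_\#\eta .
\]
Lemma~\ref{lem:right} and \eqref{eq:eta} give \ref{i:bv} and
\begin{equation}\label{eq:upper}
  \int\var(\gamma;I)\d\pi(\gamma)\le L.
\end{equation}
For bounded Lipschitz $\varphi\colon X\to\R$, dominated convergence and the
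right-continuity of $(\mu_t)$ in $W_1$ yield
\[
  \int\varphi(\gamma_t)\d\pi(\gamma)=\lim_k\int\varphi(x_{q_k})\d\eta(x)
  =\lim_k\int\varphi\d\mu_{q_k}=\int\varphi\d\mu_t .
\]
Such functions determine a measure, so \ref{i:marg} holds.

\smallskip\noindent
\textbf{Step 3 (Proof of \ref{i:var}).}
By \ref{i:marg}, the law of $(\gamma_a,\gamma_b)$ couples $\mu_a$ and $\mu_b$, whence
\begin{equation}\label{eq:coupling}
  W_1(\mu_a,\mu_b)\le\int d(\gamma_a,\gamma_b)\d\pi(\gamma)
  \qquad\text{for all }a,b\in I.
\end{equation}
Summing over partitions, we find $\var(\mu;J)\le\int\var(\gamma;J)\d\pi$ for every
closed interval $J\subset I$. Add these inequalities for $J=[0,s]$, $[s,t]$ and
$[t,1]$. The left-hand sides sum to $L$, and by \eqref{eq:upper} the right-hand sides
sum to at most $L$. All three are therefore equalities, which proves \eqref{eq:var}.

In particular $v_\mu(t)=\int v_\gamma(t)\d\pi$ for all $t$. Taking left limits and
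recalling \eqref{eq:Du}, we obtain \eqref{eq:meas} for $A=[0,t)$, and hence also for
$A=I$. The Borel sets $A$ for which $\gamma\mapsto|D\gamma|(A)$ is Borel and
\eqref{eq:meas} holds form a Dynkin system. It contains the intervals $[0,t)$, so it
contains all Borel sets.

\smallskip\noindent
\textbf{Step 4 (The metric derivative).}
For $t,t+h\in(0,1)$, we combine \eqref{eq:coupling}, \eqref{eq:dist} and
\eqref{eq:meas} to get
\[
  W_1(\mu_t,\mu_{t+h})\le\int d(\gamma_t,\gamma_{t+h})\d\pi
  \le\int|D\gamma|([t,t+h])\d\pi=|D\mu|([t,t+h]).
\]
Divide by $|h|$ and let $h\to0$. By Lemma~\ref{lem:der} applied to $(\mu_t)$, both
outer terms tend to $|\dot\mu_t|$ for a.e.\ $t$, and \eqref{eq:speed} follows. The
remaining claims about $|D\mu|$ are part of the same lemma.
\end{proof}

\subsection{Remarks on the proof}

\begin{rem}[The endpoint]
The measure $|Du|$ does not see a jump at $t=1$, but \eqref{eq:var} does. The case
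$[s,t]=I$ of \eqref{eq:var} is the identity for the pointwise variation obtained in
Step~4 of the proof in \cite{ALS24}. Here it needs no extra construction, because $1$
belongs to $Q$. Subtracting \eqref{eq:meas} with $A=I$ gives
$W_1(\mu_{1^-},\mu_1)=\int d(\gamma_{1^-},\gamma_1)\d\pi$. So \eqref{eq:meas} remains
true if one prefers to include the terminal jump in the variation measure.
\end{rem}

\begin{rem}[Moments are not needed]
Let $(\mu_t)\subset P(X)$ be c\`adl\`ag and of finite variation for $W_1$, now allowed
to take the value $+\infty$ on $P(X)$. The measures $\mu_t$ lie at finite distance
from each other, and the proof above never refers to their moments. The theorem
therefore holds for such curves, with the same proof. An extension of this kind is
derived in \cite[Section 4.1.2]{ALS26} from the theorem for $P_1(X)$, by truncating
the distance and passing to a further limit.
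\end{rem}

\end{document}
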